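\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\normalsize\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\scshape\center}{\thesubsection}{1em}{}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}

\newcommand{\id}{\mathrm{id}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

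\begin{document}
\title{\textbf{\normalsize CHORD DIAGRAM SOLUTIONS OF TREE-LIKE EQUATIONS\\ OVER ARBITRARY GRADED COALGEBRAS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nabergall solved the tree-like equation $G=xL(\phi(G))$, where $L$ is a Hochschild 1-cocycle raising degrees by at most one, for two coalgebras on the polynomial ring. The binomial coalgebra gives a sum over connected chord diagrams, and the divided power coalgebra gives a sum over those with no top cycle. We solve the equation for every graded coalgebra on this ring by giving each connected diagram one further explicit weight. For the $q$-binomial coalgebra the weight is a power of $q$, and Nabergall's formulas are the cases $q=1$ and $q=0$. The expansion holds tree by tree and covers systems and multiple insertion places. We then determine when the new weight can be replaced by forbidding subdiagrams. This is possible for exactly three coalgebras. The binomial coalgebra is solved by exactly one hereditary class, the divided power coalgebra by exactly two, and the third coalgebra by a class with four forbidden subdiagrams of size four.
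\end{abstract}

\section{Introduction}

A chord diagram is a perfect matching of a finite linearly ordered set, and it is connected if the graph of crossings between its chords is connected. Marie and Yeats \cite{MY} found that connected diagrams index the series solution of a Dyson--Schwinger equation from quantum field theory. Each diagram $C$ contributes a monomial $f_C$ that records the positions $t_1(C)<t_2(C)<\cdots$ of its terminal chords. Hihn and Yeats \cite{HY} treated a larger family of equations, and Courtiel, Yeats, and Zeilberger \cite{CYZ} carried the expansions over to bridgeless maps.

Nabergall \cite{N} studied this phenomenon for the \emph{tree-like equation}
\begin{equation}\label{eq:tree}
G(x,y)=xL(\phi(G(x,y))).
\end{equation}
Here $\phi$ is a power series with constant term 1, and $L$ is a \emph{1-cocycle} for a coproduct $\Delta$ on $K[y]$, meaning that
\begin{equation}\label{eq:cocycle}
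\Delta\circ L=(\id\otimes L)\circ\Delta+L\otimes 1.
\end{equation}
His main result \cite[Theorem 5.1]{N} gives the solution for two coproducts, in both cases in the form
\begin{equation}\label{eq:class}
G_{\cX}(x,y)=\sum_{C\in\cX}f_C\,\phi_C\,x^{|C|}\,\frac{L(y^{t_1(C)-1})}{a_{t_1(C)-1}},
\end{equation}
where $\phi_C$ is a monomial in the coefficients of $\phi$. For the binomial coalgebra, $a_n=n!$ and $\cX$ is the set $\cC$ of all connected diagrams. For the divided power coalgebra, $a_n=1$ and $\cX$ is the set $\cC_{top}$ of connected diagrams containing no top cycle.

The binomial case has since been taken much further. Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris, and Yeats \cite{B} used tubings of rooted trees to solve systems of equations one tree at a time, and related tubings bijectively to connected diagrams. Olson-Harris and Yeats \cite{OY} added multiple insertion places. These works use the binomial Hopf algebra, in which the coproduct is compatible with multiplication of polynomials. Hereditary classes of diagrams were studied further in Nabergall's thesis \cite{Nthesis}. We know of no earlier diagram expansion for another coalgebra, nor of a description of the coalgebras that admit a solution of the form (\ref{eq:class}). This paper supplies both.

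In Section~\ref{sec:coalg} we show that whenever (\ref{eq:tree}) has a nonzero solution, a graded coalgebra is described by a sequence $(a_n)$ of generalized factorials. Section~\ref{sec:words} turns that sequence into a weight on words, and Section~\ref{sec:diagrams} attaches a word to each chord of a connected diagram. The product of the resulting weights is a number $\omega_C$. Our first main result, Theorem~\ref{thm:main}, says that (\ref{eq:tree}) is always solved by the sum (\ref{eq:class}) over all of $\cC$ with the factor $\omega_C$ inserted. For the $q$-binomial coalgebra $\omega_C=q^{\inv(C)}$, where the statistic $\inv$ vanishes exactly on $\cC_{top}$. The two parts of Nabergall's theorem are thus specializations of one identity. We prove the expansion for each tree separately, for operators general enough to include those of \cite{B,OY} when $a_n=n!$.

In Section~\ref{sec:classes} we ask for which coalgebras Nabergall's theorem holds as it stands, with no additional weight and with $\cX$ defined by forbidden subdiagrams. Our second main result, Theorem~\ref{thm:class}, shows that the complete list is
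\[
a_n=n!,\qquad a_n=1,\qquad a_n=2^{n-1}\qquad(n\geqslant1).
\]
For the first two coalgebras we also find every possible class $\cX$. In particular, the divided power equation has exactly one further such solution, indexed by the connected diagrams avoiding $\{(1,5),(2,4),(3,6)\}$. For the third coalgebra we construct two classes but do not list them all. To exclude the remaining coalgebras we combine known results on small permutation classes with a 2-adic argument.

\section{Tree-like equations from graded coalgebras}\label{sec:coalg}

Throughout, $K$ is a field of characteristic zero and $\phi(z)=\sum_k\phi_kz^k$ has $\phi_0=1$. A \emph{graded coalgebra} on $K[y]$ is a coassociative coproduct
\[
\Delta(y^n)=\sum_{i+j=n}\kappa_{i,j}\,y^i\otimes y^j,\qquad \kappa_{n,0}=\kappa_{0,n}=1.
\]
Polynomials are always multiplied in the usual way, and no compatibility with $\Delta$ is assumed. Equation (\ref{eq:tree}) determines a unique $G\in xK[y][[x]]$, and $G=0$ if $L(1)=0$. As in \cite[Section 3]{N}, we consider operators that raise degrees by at most one.

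A \emph{factorial sequence} is a sequence $a=(a_n)_{n\geqslant0}$ of nonzero elements of $K$ with $a_0=a_1=1$. Following Fonten\'e \cite{Fo} and Ward \cite{W}, put
\[
[0]=0,\qquad [n]=\frac{a_n}{a_{n-1}},\qquad e_n=\frac{y^n}{a_n},\qquad
\binom{j}{\bi}_a=\frac{a_j}{a_{i_1}\cdots a_{i_k}},
\]
where $\bi=(i_1,\ldots,i_k)$ has sum $j$. Define a coproduct by $\Delta_a(e_n)=\sum_{i+j=n}e_i\otimes e_j$. Define operators $I$ and $D$ by $Ie_n=e_{n+1}$, $De_{n+1}=e_n$, and $De_0=0$.

\begin{lemma}\label{lem:cocycle}
Suppose that a graded coalgebra $\Delta$ has a 1-cocycle $L$ with $L(1)$ nonzero and of degree at most one. Then $\Delta=\Delta_a$ for a factorial sequence $a$. The 1-cocycles of $\Delta_a$ are exactly the operators $L=IF(D)$ with $F(z)=\sum_bf_bz^b\in K[[z]]$, that is,
\[
L(e_n)=\sum_{b=0}^nf_b\,e_{n+1-b}.
\]
\end{lemma}
\begin{proof}
Evaluating (\ref{eq:cocycle}) at 1 shows that $L(1)$ has no constant term, so $[y]L(1)\neq0$. Evaluating it at $y^n$ and taking the coefficient of $y^n\otimes y$ gives $\kappa_{n,1}[y^{n+1}]L(y^n)=[y]L(1)$. Hence $a_n=\kappa_{0,1}\kappa_{1,1}\cdots\kappa_{n-1,1}$ is nonzero. Coassociativity gives $\kappa_{i,j}\kappa_{i+j,1}=\kappa_{i,j+1}\kappa_{j,1}$, so $\kappa_{i,j}=a_{i+j}/(a_ia_j)$ by induction on $j$.

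For the second statement write $L(e_n)=\sum_iL_{n,i}e_i$, with $L_{n,i}=0$ for $n<0$. The coefficients of $e_r\otimes e_0$ in (\ref{eq:cocycle}) say that every $L_{n,0}$ vanishes. The coefficients of $e_r\otimes e_s$ with $s\geqslant1$ say that $L_{n,r+s}=L_{n-r,s}$. Together these conditions are equivalent to the displayed formula with $f_b=L_{b,1}$.
\end{proof}

From now on $a$ is a factorial sequence and $L=IF(D)$.

\section{From functional equation to weighted words}\label{sec:words}

Iterating (\ref{eq:tree}) gives a sum over plane rooted trees,
\begin{equation}\label{eq:treesum}
G=\sum_Tx^{|T|}\rho(T)\prod_{v\in T}\phi_{\deg v},\qquad \rho(T)=L\big(\rho(T_1)\cdots\rho(T_k)\big),
\end{equation}
where $\deg v$ is the number of children of $v$ and $T_1,\ldots,T_k$ are the subtrees at the children of the root. We will compute $\rho(T)$ with more general operators at the vertices.

For $\bi=(i_1,\ldots,i_k)$ let $y^{\bi}=y_1^{i_1}\cdots y_k^{i_k}$, and define operators on $K[y_1,\ldots,y_k]$ by
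\[
D_\ell\,y^{\bi}=\big([i_1+\cdots+i_\ell]-[i_1+\cdots+i_{\ell-1}]\big)\,y^{\bi}/y_\ell\qquad(1\leqslant\ell\leqslant k).
\]
Let $\mu$ set every $y_\ell$ equal to $y$. Telescoping gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
\mu\circ(D_1+\cdots+D_k)=D\circ\mu.
\end{equation}
For a word $u=u_1\cdots u_b$ in the letters $1,\ldots,k$, put $D_u=D_{u_1}\circ\cdots\circ D_{u_b}$. Given scalars $f_u$, one for each such word, define the \emph{insertion operator}
\begin{equation}\label{eq:insertion}
\Lambda(h_1,\ldots,h_k)=I\mu\sum_uf_uD_u\big(h_1(y_1)\cdots h_k(y_k)\big).
\end{equation}
If $f_u=f_{|u|}$, then $\Lambda(h_1,\ldots,h_k)=L(h_1\cdots h_k)$ by (\ref{eq:leibniz}).

When $a_n=n!$ we have $D_\ell=\partial/\partial y_\ell$ and $I=\int_0^y$. An operator with several insertion places \cite{OY} applies a power series in one partial derivative for each place, identifies the variables, and integrates. On a product of factors $h_\ell$, the derivative for a place acts as the sum of the $D_\ell$ over the factors inserted there. Such an operator therefore has the form (\ref{eq:insertion}) too.

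Let $\mathrm{Sh}(\bi)$ be the set of words with exactly $i_\ell$ letters $\ell$ for each $\ell$, and let $w[b]$ denote the suffix of length $b$ of a word $w$. For $w=w_1\cdots w_j$ define
\begin{equation}\label{eq:omega}
\omega(w)=\prod_{r=1}^j\frac{[m_r+n_r]-[m_r]}{[n_r]},\qquad
\begin{aligned}m_r&=\#\{s\leqslant r:w_s<w_r\},\\ n_r&=\#\{s\leqslant r:w_s=w_r\}.\end{aligned}
\end{equation}
The factors are those of Fonten\'e's version of Pascal's rule \cite{Fo}.

\begin{lemma}\label{lem:words}
If $i_1+\cdots+i_k=j$, then
\[
\Lambda(e_{i_1},\ldots,e_{i_k})=\sum_{w\in\mathrm{Sh}(\bi)}\omega(w)\sum_{b=0}^jf_{w[b]}\,e_{j+1-b}.
\]
\end{lemma}
\begin{proof}
Write $e_{\bi}=\prod_\ell e_{i_\ell}(y_\ell)$. If $i_\ell=0$, then $D_\ell e_{\bi}=0$. Otherwise $D_\ell$ lowers $i_\ell$ by one and multiplies by the last factor of $\omega(w)$, for any $w\in\mathrm{Sh}(\bi)$ ending in $\ell$. Consequently $D_ue_{\bi}=0$ unless $u$ is a suffix of a word in $\mathrm{Sh}(\bi)$, and
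\begin{equation}\label{eq:suffix}
\omega(w')\,D_ue_{\bi}=\omega(w'u)\,e_{\bi'}\qquad\text{if }w'\in\mathrm{Sh}(\bi')\text{ and }w'u\in\mathrm{Sh}(\bi).
\end{equation}
Taking $w'$ empty, summing over $u$, and using (\ref{eq:leibniz}), we get $\sum_{w\in\mathrm{Sh}(\bi)}\omega(w)=D^j\mu e_{\bi}=\binom{j}{\bi}_a$. Equivalently, $\mu e_{\bi}=\sum_w\omega(w)e_j$. Apply this to $\bi'$ and use (\ref{eq:suffix}) again. For $|u|=b$ we obtain $\mu D_ue_{\bi}=\sum_w\omega(w)e_{j-b}$, summed over the $w\in\mathrm{Sh}(\bi)$ with suffix $u$. Substituting in (\ref{eq:insertion}) proves the lemma.
\end{proof}

\section{Chord diagrams and their fragments}\label{sec:diagrams}

We write a diagram as a word in which each letter occurs twice, up to renaming letters. For example, $\{(1,5),(2,4),(3,6)\}$ is $123213$. The letters are the \emph{chords}, and $|C|$ is their number. The two occurrences of a chord are its \emph{source} and \emph{sink}, and it \emph{covers} everything strictly between them. The \emph{root} contains the first letter and the \emph{last chord} contains the last letter. A \emph{subdiagram} is obtained by deleting chords.

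If two chords occur in the order $cdcd$, we write $c\to d$ and call $d$ a \emph{right neighbor} of $c$ and $c$ a \emph{left neighbor} of $d$. We say that $c$ \emph{reaches} $d$ if there is a directed path from $c$ to $d$, possibly of length zero. Along such a path both sources and sinks move to the right. A chord with no right neighbor is \emph{terminal}, and a diagram with exactly one terminal chord is \emph{1-terminal}.

\begin{definition}[Intersection order \cite{MY}]
The \emph{intersection order} of a connected diagram $C$ lists the root first. It then lists the components left by deleting the root, in the order of their own roots, each in its own intersection order. If the terminal chords have positions $t_1(C)<\cdots<t_m(C)$, put
\[
f_C=f_0^{|C|-m}\prod_{r=2}^mf_{t_r(C)-t_{r-1}(C)}.
\]
\end{definition}

\begin{definition}[Tree of a diagram, valency]
Let $C$ be connected. The \emph{parent} of a chord $c$ other than the last is the chord with rightmost source among those covering the sink of $c$. Ordering siblings by their sinks gives a plane tree $T(C)$ rooted at the last chord. The \emph{valency} $\val(c)$ is the number of children of $c$, a \emph{leaf} is a chord of valency zero, and $\phi_C=\prod_c\phi_{\val(c)}$.
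\end{definition}

We will see after Lemma~\ref{lem:stats} that this is the valency of \cite{N}. To take diagrams apart we also allow words in which some letters, the \emph{loose ends}, occur only once. Loose ends are not chords. A nonempty factor of a word is \emph{closed} if each of its letters occurs twice in it. The components of a diagram form a noncrossing partition of its endpoints, so a nonempty diagram is connected exactly when it has no proper closed factor.

\begin{definition}[Fragment, core]
A \emph{fragment} is a nonempty word with no proper closed factor in which every gap between consecutive letters is covered by a chord. A single loose end is the \emph{trivial} fragment. Any other fragment ends with the sink of its last chord, and its \emph{core} is the set of chords that reach this chord. The core of the trivial fragment is empty.
\end{definition}

The fragments without loose ends are the connected diagrams.

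\begin{lemma}\label{lem:structure}
The following construction produces every nontrivial fragment exactly once.
\begin{enumerate}
\item Choose $b\geqslant1$ and form $c_1U_1c_2U_2\cdots c_bU_bc_b$. Here each $U_i$ is a possibly empty list of fragments, called \emph{atoms}, each with at least one loose end and each written in its own letters.
\item For $i=b-1,\ldots,1$ in turn, choose an unused loose end of an atom in $U_{i+1},\ldots,U_b$ and make it the sink of $c_i$.
\end{enumerate}
The core of the result is $\{c_1,\ldots,c_b\}$, and a chord of an atom reaches only chords of that atom.
\end{lemma}
\begin{proof}
Consider a word built in this way. A right neighbor of a chord of an atom has its source in that atom, so it is a chord of that atom. If the sink of $c_i$ is placed in $U_{i'}$, then $c_i\to c_{i'}$. Thus the chords reaching $c_b$ are exactly the $c_i$. They form a connected diagram, and so cover every gap.

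A closed factor containing an endpoint of some $c_i$ contains every chord crossing $c_i$. It then contains all the $c_i$ and is the whole word. Any other closed factor would meet some atom in a closed factor of that atom, and there is none. So the word is a fragment. Its atoms are recovered by cutting each $U_i$ at all gaps not covered by a non-core chord, which proves uniqueness.

Conversely, let $W$ be a nontrivial fragment, with core chords $c_1,\ldots,c_b$ in the order of their sources. Suppose a non-core chord $d$ covers the source of some $c_i$. On a path from $c_i$ to the last chord, the first chord whose sink follows the sink of $d$ is a right neighbor of $d$. This puts $d$ in the core, a contradiction.

It follows that no chord covers the source of $c_1$, so $W=c_1U_1\cdots c_bU_bc_b$, and each non-core chord lies inside one $U_i$. Cut the $U_i$ as above. The pieces have no closed factor, so they are fragments with at least one loose end. Finally, for $i<b$ the chord $c_i$ has a right neighbor in the core, so its sink lies in some $U_{i'}$ with $i'>i$.
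\end{proof}

The \emph{fragments of} a connected diagram $C$ are $C$ itself, its atoms, their atoms, and so on. The loose ends of each of them are sinks of chords that begin to its left. Every chord $c$ of $C$ lies in the core of exactly one of them, denoted $W(c)$. If $c$ is the chord $c_i$ of $W(c)$, we call $c_iU_i$ the \emph{segment} of $c$. The core of $C$ and its segments correspond to the 1-terminal subdiagram and the source-sink groups of \cite{N}.

Every sink other than the last letter of $C$ is the last letter of exactly one atom, at some depth. Let $b(c)$ be the size of the core of the atom ending at the sink of $c$.

\begin{lemma}\label{lem:stats}
Let $C$ be connected, with last chord $v$.
\begin{enumerate}
\item[(i)] The children of $c$ are the chords whose sinks end the atoms of the segment of $c$.
\item[(ii)] The core of $C$ has $t_1(C)$ chords, and $f_C=\prod_{c\neq v}f_{b(c)}$.
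\end{enumerate}
\end{lemma}
\begin{proof}
The last letter of an atom in the segment of $c$ is covered by $c$ and by no chord with a later source. This proves (i).

Let $\tau(c)$ be the chord with rightmost sink among those reached by $c$. By Lemma~\ref{lem:structure}, it is the last chord of $W(c)$. We show that $\tau(c)$ is the first terminal chord at or after $c$ in the intersection order.

When $c$ is listed, it is the root of a connected subdiagram $C'$ that is closed under taking right neighbors. The root of $C'$ lies in its core, so $\tau(c)$ is the last chord of $C'$. Suppose $c$ is not terminal. Every component of $C'-c$ contains a chord covering the sink of $c$, so these components are nested. The first of them therefore contains $\tau(c)$. Its root $d$ is the successor of $c$, and $\tau(d)=\tau(c)$. Repeating until we come to a terminal chord proves the claim.

So the nonempty cores are the intervals $[1,t_1],(t_1,t_2],\ldots$ of the intersection order, and the first is the core of $C$. Thus $b(c)=t_r-t_{r-1}$ for the $r$th terminal chord with $r\geqslant2$, and $b(c)=0$ for nonterminal $c$. This proves (ii).
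\end{proof}

The trivial atoms in the segment of $c$ are the sinks of the left neighbors of $c$ that cross no chord beginning after $c$. Once the left neighbors of $c$ are deleted, the other atoms become the indecomposable diagrams directly following the source of $c$. Hence (i) shows that $\val(c)$ agrees with the valency in \cite{N}.

The \emph{top cycle} of size $m+1\geqslant3$ consists of the chords $d_i=(2i-1,2i+2)$ for $1\leqslant i\leqslant m$, together with $d'=(2,2m+1)$.

\begin{lemma}\label{lem:fork}
A diagram contains a top cycle if and only if some chord has two right neighbors that reach a common chord.
\end{lemma}
\begin{proof}
In a top cycle, the right neighbors $d'$ and $d_2$ of $d_1$ both reach $d_m$.

Conversely, let $d_1$ have two such right neighbors, and let $d'$ be the one with the earlier source. The other begins under $d'$ and reaches a chord ending after $d'$. So there is a path $d_1\to\cdots\to d_m$ with $m\geqslant2$ such that $d_2,\ldots,d_{m-1}$ are nested under $d'$ and $d'\to d_m$. In a shortest such path only consecutive chords cross, and together with $d'$ it forms a top cycle.
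\end{proof}

\subsection{Grafting and the weight of a diagram}

The next decomposition is Nabergall's \cite[Section 5.1]{N}. We restate and prove it in terms of segments, because we need the words it produces.

Let $C_1,\ldots,C_k$ be connected diagrams with $k\geqslant1$, let $1\leqslant i_\ell\leqslant t_1(C_\ell)$, and let $w\in\mathrm{Sh}(\bi)$. Cut $C_\ell$ into the segments of its first $i_\ell$ core chords and a remainder $A_\ell$. Let $S$ be obtained from $w$ by replacing the $r$th occurrence of $\ell$ with the $r$th segment of $C_\ell$. The \emph{graft} of $((C_1,i_1),\ldots,(C_k,i_k))$ along $w$ is the diagram
\[
C=S\,v\,A_1\cdots A_k\,v,
\]
where $v$ is a new chord.

\begin{proposition}\label{prop:graft}
Every graft is connected, and every connected diagram with at least two chords is a graft in exactly one way. For the graft $C$ above, $t_1(C)=|w|+1$, and the subtrees at the children of $v$ are $T(C_1),\ldots,T(C_k)$. The last chord of $C_\ell$ has $b=t_1(C_\ell)-i_\ell$ in $C$, and the other chords of $C_\ell$ keep their values of $b$.
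\end{proposition}
\begin{proof}
By Lemma~\ref{lem:structure}, $A_\ell$ is a fragment with a core of size $t_1(C_\ell)-i_\ell$. It has a loose end, namely the sink of the $i_\ell$th core chord of $C_\ell$. So $C$ has the form described in that lemma: its segments are those of $S$ followed by $vA_1\cdots A_k$. Each chord of $C_\ell$ keeps its segment and the atoms in it. Lemma~\ref{lem:stats} now gives all the assertions about $C$.

Conversely, let $C$ be connected with $|C|\geqslant2$, and let $A_1,\ldots,A_k$ be the atoms in the segment of its last chord. Give $A_\ell$ the color $\ell$. Moving from right to left, give the segment of each other core chord the color of the piece containing its sink. Every chord but the last now has both endpoints of one color, and any expression of $C$ as a graft must induce this coloring.

Let $C_\ell$ be the subword of color $\ell$. It consists of some segments followed by $A_\ell$, and there is at least one segment because $A_\ell$ has a loose end. If $A_\ell$ is trivial, it is the sink of the chord beginning the last of these segments. Otherwise these segments are followed by the segments and the last letter of $A_\ell$. In either case $C_\ell$ has the form in Lemma~\ref{lem:structure}. So it is connected, and $C$ is the graft along the sequence of colors of the segments.
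\end{proof}

\begin{definition}[Weight, inversions]
Attach a word $w(c)$ to each chord of a connected diagram as follows. A diagram with one chord gets the empty word. In a graft along $w$ we put $w(v)=w$, and all other chords keep their words. Define
\[
\omega_C=\prod_{c\in C}\omega(w(c)),\qquad
\inv(C)=\sum_{c\in C}\#\{(s,r):s<r,\ w(c)_s<w(c)_r\}.
\]
\end{definition}

\begin{lemma}\label{lem:inv}
A connected diagram $C$ has $\inv(C)=0$ if and only if $C\in\cC_{top}$.
\end{lemma}
\begin{proof}
By induction it suffices to show that a graft $C$ of top-cycle-free diagrams is top-cycle-free exactly when $w$ is weakly decreasing.

Suppose a letter $\ell$ precedes a larger letter $\ell'$ in $w$. Then the connected diagrams $C_\ell$ and $C_{\ell'}$ interlace, so $d\to d'$ for two chords of different colors. Both are core chords, since each atom has a single color. The core chord whose segment contains the sink of $d$ is a right neighbor of $d$. It is either $v$ or of the same color as $d$, so it differs from $d'$. By Lemma~\ref{lem:fork}, $C$ contains a top cycle.

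Now suppose $w$ is weakly decreasing. Then chords of different colors do not cross. A top cycle in $C$ must therefore have $d_m=v$, with its other chords among the first $i_\ell$ core chords of a single $C_\ell$. In the core of $C_\ell$, the chord $d_1$ has a right neighbor besides $d'$. If $m>2$, take $d_2$. If $m=2$, then $A_\ell$ contains the sinks of both $d_1$ and $d'$, and we take the core chord of $A_\ell$ whose segment contains the sink of $d_1$. Lemma~\ref{lem:fork} gives a top cycle in $C_\ell$, a contradiction.
\end{proof}

\section{The generating function solution}\label{sec:solution}

By Lemma~\ref{lem:cocycle}, the following theorem covers every graded coalgebra and every 1-cocycle raising degrees by at most one for which the solution of (\ref{eq:tree}) is nonzero.

\begin{theorem}\label{thm:main}
For every factorial sequence $a$ and every 1-cocycle $L=IF(D)$ of $\Delta_a$, the solution of $G=xL(\phi(G))$ is
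\[
G(x,y)=\sum_{C\in\cC}\omega_C\,f_C\,\phi_C\,x^{|C|}\,\frac{L(y^{t_1(C)-1})}{a_{t_1(C)-1}}.
\]
\end{theorem}

We deduce it from a statement about one tree with arbitrary insertion operators.

\begin{theorem}\label{thm:tree}
Let each vertex $c$ of a plane tree $T$ carry an insertion operator with $\deg c$ arguments and coefficients $f^c_u$. Let $\rho(T)$ be the polynomial obtained by composing these operators along $T$, and let $v$ be the root of $T$. Then
\[
\rho(T)=\sum_{\substack{C\in\cC\\T(C)=T}}\omega_C\Big(\prod_{c\neq v}f^c_{w(c)[b(c)]}\Big)\sum_{b=0}^{t_1(C)-1}f^v_{w(v)[b]}\,e_{t_1(C)-b}.
\]
\end{theorem}
\begin{proof}
For a single vertex both sides equal $f^v_\emptyset e_1$. Otherwise apply the formula inductively to the subtrees $T_1,\ldots,T_k$, whose roots we call $v_1,\ldots,v_k$. The terms of $\rho(T_\ell)$ are indexed by pairs $(C_\ell,i_\ell)$ with $T(C_\ell)=T_\ell$ and $1\leqslant i_\ell\leqslant t_1(C_\ell)$. Such a term is a multiple of $e_{i_\ell}$, and its factor at $v_\ell$ uses the suffix of length $t_1(C_\ell)-i_\ell$.

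By Lemma~\ref{lem:words}, applying the operator at $v$ replaces $(e_{i_1},\ldots,e_{i_k})$ with
\[
\sum_{w\in\mathrm{Sh}(\bi)}\omega(w)\sum_{b=0}^{|w|}f^v_{w[b]}\,e_{|w|+1-b}.
\]
By Proposition~\ref{prop:graft}, the pairs $(C_\ell,i_\ell)$ together with $w$ correspond bijectively to the diagrams $C$ with $T(C)=T$. Moreover $t_1(C)=|w|+1$, $b(v_\ell)=t_1(C_\ell)-i_\ell$, and $\omega_C=\omega(w)\prod_\ell\omega_{C_\ell}$. So the terms agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f^c_u=f_{|u|}$ in Theorem~\ref{thm:tree}. The product becomes $f_C$ by Lemma~\ref{lem:stats}, and the inner sum becomes $L(e_{t_1(C)-1})$. Substitute in (\ref{eq:treesum}).
\end{proof}

Iterating a system of equations, or an equation with several cocycles or insertion places, gives a sum like (\ref{eq:treesum}) over decorated trees. Theorem~\ref{thm:tree} evaluates each of its terms. For $a_n=n!$ these are the quantities computed by tubings in \cite{B,OY}.

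\begin{corollary}\label{cor:q}
Let $q\in K$ be such that $[n]=1+q+\cdots+q^{n-1}$ is nonzero for all $n\geqslant1$, and let $a_n=[n]!=[1]\cdots[n]$. For every 1-cocycle $L$ of this $q$-binomial coalgebra, the solution of (\ref{eq:tree}) is
\[
G(x,y)=\sum_{C\in\cC}q^{\inv(C)}f_C\,\phi_C\,x^{|C|}\,\frac{L(y^{t_1(C)-1})}{[t_1(C)-1]!}.
\]
\end{corollary}
\begin{proof}
The $r$th factor in (\ref{eq:omega}) equals $q^{m_r}$.
\end{proof}

At $q=1$ this is Nabergall's binomial formula. By Lemma~\ref{lem:inv}, at $q=0$ it is his divided power formula. For example, the connected diagrams of size four have total weight $13+9q+4q^2+q^3$. There are 27 of them, and 13 are top-cycle-free.

\section{Solutions indexed by hereditary classes}\label{sec:classes}

A set $\cX\subseteq\cC$ is a \emph{hereditary class} if it contains every connected subdiagram of each of its members. We say that $\cX$ \emph{solves} $\Delta_a$ if the series $G_{\cX}$ of (\ref{eq:class}) satisfies (\ref{eq:tree}) for every $\phi$ and every 1-cocycle $L$ of $\Delta_a$. Let $\cC_{213}$ be the class of connected diagrams avoiding $123213$, and let $\cE$ be the class of connected diagrams avoiding
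\begin{equation}\label{eq:four}
12314324,\qquad 12341324,\qquad 12324314,\qquad 12342314.
\end{equation}

\begin{theorem}\label{thm:class}
A hereditary class solving $\Delta_a$ exists in exactly the following three cases.
\begin{enumerate}
\item[(i)] $a_n=n!$ for all $n$. The only such class is $\cC$.
\item[(ii)] $a_n=1$ for all $n$. There are exactly two such classes, $\cC_{top}$ and $\cC_{213}$.
\item[(iii)] $a_n=2^{n-1}$ for all $n\geqslant1$. One such class is $\cE$.
\end{enumerate}
\end{theorem}

We first restate the condition as a recurrence. Regard the $f_b$, and the $\phi_k$ with $k\geqslant1$, as indeterminates, and put
\[
P_j=\sum_{\substack{C\in\cX\\t_1(C)=j+1}}f_C\phi_Cx^{|C|},\qquad g_i=\sum_{j\geqslant i-1}f_{j+1-i}P_j.
\]
Then $G_{\cX}=L(\sum_jP_je_j)=\sum_{i\geqslant1}g_ie_i$. The operator $L$ is injective when $f_0\neq0$, and $K$ is infinite. Hence $\cX$ solves $\Delta_a$ if and only if $\sum_jP_je_j=x\phi(G_{\cX})$ identically, that is,
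\begin{equation}\label{eq:rec}
P_0=x,\qquad P_j=x\sum_{k\geqslant1}\phi_k\sum_{\substack{i_1+\cdots+i_k=j\\i_\ell\geqslant1}}\binom{j}{\bi}_ag_{i_1}\cdots g_{i_k}\quad(j\geqslant1).
\end{equation}
This recurrence determines the $P_j$. In particular, if two classes solve the same coalgebra and one contains the other, then they are equal.

\subsection{Constructing the classes}

The \emph{shape} of a fragment records the choices in step 1 of Lemma~\ref{lem:structure}, at every depth, and forgets those in step 2. By Lemma~\ref{lem:stats}, the quantities $|C|$, $t_1(C)$, $f_C$, and $\phi_C$ depend only on the shape of $C$, as does the valency of the chord in each position of the shape.

For a nonterminal chord $c$, let $h(c)$ be the number of loose ends available when its sink is chosen. Let $\lambda(c)$ and $\nu(c)$ be the numbers of these to the left and to the right of the chosen one. For terminal $c$, put $h(c)=1$ and $\lambda(c)=\nu(c)=0$. Thus $\lambda(c)+\nu(c)=h(c)-1$.

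The numbers $h(c)$ also depend only on the shape. So the connected diagrams having the shape of $C$ correspond bijectively to the independent choices
\begin{equation}\label{eq:choices}
\lambda(c)\in\{0,\ldots,h(c)-1\}\qquad(c\in C).
\end{equation}
This is a recursive variant of the classical encoding of matchings by Hermite histories (see \cite{Fl}).

Call a left neighbor $d$ of $c$ \emph{late} if $d$ has a right neighbor $c'$, beginning after $c$, such that $c$ and $c'$ reach a common chord. Let $\cE'$ be the set of connected diagrams in which a chord with a late left neighbor has no other left neighbor. A late neighbor remains late when chords are added, so $\cE'$ is hereditary.

\begin{lemma}\label{lem:choices}
Let $C$ be connected.
\begin{enumerate}
\item[(i)] $C\in\cC_{top}$ if and only if $\lambda(c)=0$ for all $c$.
\item[(ii)] $C\in\cC_{213}$ if and only if $\nu(c)=0$ for all $c$.
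\item[(iii)] $C\in\cE$ if and only if every $c$ with $\nu(c)>0$ is a leaf with $\lambda(c)=0$.
\item[(iv)] $C\in\cE'$ if and only if every $c$ with $\lambda(c)>0$ is a leaf with $\lambda(c)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The loose ends available to a nonterminal chord $c$ are the sinks, lying in $W(c)$ after the segment of $c$, of $c$ itself and of chords beginning before $c$. So $\lambda(c)$ counts the left neighbors of $c$ ending outside its segment, and $\nu(c)$ counts the chords covering all of $c$ that end inside $W(c)$. Both descriptions also hold for terminal $c$. Since every atom has a loose end, $c$ is a leaf exactly when no left neighbor ends in its segment.

If a left neighbor of $c$ ends in the segment of a later core chord $c'$ of $W(c)$, then $c'$ shows that it is late. If it ends in the segment of $c$, then any candidate $c'$ lies in an atom under $c$. Such a chord reaches only chords nested under $c$, and $c$ reaches none of those. Thus $\lambda(c)$ is the number of late left neighbors of $c$. This proves (iv), and with Lemma~\ref{lem:fork} it proves (i).

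Next, $\nu(c)>0$ exactly when $c$ is nested under some chord $d$ and has a path to a chord ending after $d$. This holds for the chord 2 in any copy of $123213$. Conversely, given such a path, let $c'$ be its last chord nested under $d$. Then $d$, $c'$, and the next chord of the path form $123213$. This proves (ii).

In the same situation, if $c$ has a left neighbor then so does $c'$. The diagrams (\ref{eq:four}) are the four ways of giving the chord 2 of $123213$ a left neighbor. Hence $C$ avoids them exactly when no chord with $\nu(c)>0$ has a left neighbor, which is (iii).
\end{proof}

\begin{proposition}\label{prop:exist}
The class $\cC$ solves the coalgebra with $a_n=n!$. The classes $\cC_{top}$ and $\cC_{213}$ solve the one with $a_n=1$. The classes $\cE$ and $\cE'$ solve the one with $a_n=2^{n-1}$.
\end{proposition}
\begin{proof}
Corollary~\ref{cor:q} and Lemma~\ref{lem:inv} cover $\cC$ and $\cC_{top}$. By (\ref{eq:choices}) and Lemma~\ref{lem:choices}, each shape of a connected diagram occurs exactly once in $\cC_{top}$ and exactly once in $\cC_{213}$. So these two classes have the same series $P_j$.

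The root is a leaf with $h=1$. Any other leaf $c$ has $h(c)\geqslant2$, since otherwise the factor from the source of $c$ to the end of $W(c)$ would be a proper closed factor. Thus in $\cE$, and also in $\cE'$, there are two choices at each leaf other than the root, and one choice at every other chord. A shape with $m$ leaves therefore occurs
\[
2^{m-1}=\prod_{c:\,\val(c)\geqslant1}2^{\val(c)-1}
\]
times in each class. So their series $P_j$ arise from those of $\cC_{top}$ by replacing $\phi_k$ with $2^{k-1}\phi_k$ for all $k\geqslant1$. For $a_n=2^{n-1}$ and positive $i_1,\ldots,i_k$ we have $\binom{j}{\bi}_a=2^{k-1}$, and (\ref{eq:rec}) follows.
\end{proof}

Jel\'inek \cite{J} proved that diagrams avoiding top cycles and diagrams avoiding $123213$ are equinumerous. The point of the bijection above is that it preserves $t_1(C)$, $f_C$, and $\phi_C$.

\subsection{Necessary conditions}

For the rest of the proof, let $\cX$ be a hereditary class solving $\Delta_a$. A \emph{permutation class} is a set of permutations closed under taking patterns.

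\begin{lemma}\label{lem:necessary}
Let $\cP$ be the set of permutations $w$, of any length $n\geqslant1$, such that the diagram $w\,v\,12\cdots n\,v$ lies in $\cX$. Put $E(z)=\sum_{n\geqslant1}z^n/a_n$.
\begin{enumerate}
\item[(i)] $\cP$ is a permutation class with exactly $a_n$ members of length $n$. In particular, $a_n$ is a positive integer.
\item[(ii)] For $k\geqslant2$, let $m_{n,k}$ be the number of 1-terminal diagrams of size $n$ in $\cX$ with one chord of valency $k$ and all others of valency at most one. Then
\[
a_n[z^n]E(z)^k=m_{n+1,k}-m_{n,k}\qquad(n\geqslant1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Heredity makes $\cP$ a permutation class. The diagrams of size $n+1$ with a chord of valency $n$ are the grafts of $n$ single chords, which are the diagrams in the statement. Comparing coefficients of $x^{n+1}\phi_nf_0^n$ in (\ref{eq:rec}) for $j=n$ gives (i).

For (ii), take $F=1$ and $\phi=1+z+\varepsilon z^k$. Only 1-terminal diagrams contribute, and $g_i=P_{i-1}$. At $\varepsilon=0$, recurrence (\ref{eq:rec}) gives $g_i=x^i$. Its coefficient of $\varepsilon x^{n+1}$ for $j=n$ is therefore $m_{n+1,k}=m_{n,k}+\sum_{\bi}\binom{n}{\bi}_a$, summed over the compositions of $n$ into $k$ parts.
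\end{proof}

A \emph{$j$-tuple} is a list $\theta=((C_1,i_1),\ldots,(C_k,i_k))$ with $C_\ell\in\cX$, $1\leqslant i_\ell\leqslant t_1(C_\ell)$, and $\sum_\ell i_\ell=j$. Let $N(\theta)$ be the number of its grafts that lie in $\cX$.

\begin{lemma}\label{lem:saturate}
Fix $j\geqslant1$. If $N(\theta)\leqslant\binom{j}{\bi}_a$ for every $j$-tuple $\theta$, then equality holds for every $j$-tuple.
\end{lemma}
\begin{proof}
By heredity and Proposition~\ref{prop:graft},
\[
P_j=\sum_\theta N(\theta)\,x\phi_k\prod_\ell f_{t_1(C_\ell)-i_\ell}f_{C_\ell}\phi_{C_\ell}x^{|C_\ell|}.
\]
By (\ref{eq:rec}), the same holds with $\binom{j}{\bi}_a$ in place of $N(\theta)$. The difference is a vanishing sum of monomials with nonnegative rational coefficients, so all those coefficients are zero.
\end{proof}

\begin{proposition}\label{prop:binomial}
If $a_2=2$ and $a_3=6$, then $a_n=n!$ for all $n$.
\end{proposition}
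\begin{proof}
For $j\leqslant3$, the number of all grafts of a $j$-tuple is $\binom{j}{\bi}_a$. By Lemma~\ref{lem:saturate}, they all lie in $\cX$.

We show by induction on size that $\cX$ contains every 1-terminal diagram $C$ with at most two leaves. It contains the single chord because $P_0=x$. Otherwise write $C=c_1U_1\cdots c_nU_nc_n$ as in Lemma~\ref{lem:structure}; all atoms are trivial. Let $U_j$ be the first nonempty $U_i$. Its last letter is the sink of some $c_r$ with $r<j$. The chords $c_1,\ldots,c_{j-1}$ are leaves, so $j\leqslant3$.

The diagram $C'=C-c_r$ is again 1-terminal. It has at most two leaves, since the leaf $c_r$ is removed and only $c_j$ can become a leaf. Hence $C'\in\cX$. Graft $((c_rc_r,1),(C',j-1))$ along the word with 1 in position $r$ and 2 elsewhere. The result lies in $\cX$, and deleting its last chord leaves $C$. So $C\in\cX$.

The numbers $m_{n,2}$ are therefore the same for $\cX$ as for $\cC$. Applying Lemma~\ref{lem:necessary}(ii) to both classes gives
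\[
a_n\sum_{i=1}^{n-1}\frac1{a_ia_{n-i}}=\sum_{i=1}^{n-1}\binom ni\qquad(n\geqslant2),
\]
and $a_n=n!$ follows by induction.
\end{proof}

\subsection{An arithmetic obstruction}

We use three published results on permutation classes.

\begin{theorem}\label{thm:perm}
Let an infinite permutation class have $a_n$ members of length $n$.
\begin{enumerate}
\item[(i)] (Simion--Schmidt \cite{SS}.) If $a_3\leqslant5$, then $a_4\leqslant14$. If $a_3\leqslant4$, then $a_n\leqslant2^{n-1}$ for all $n\geqslant1$.
\item[(ii)] (Kaiser--Klazar \cite{KK}.) If $a_n<2^{n-1}$ for some $n\geqslant1$, then $a_n^{1/n}$ converges to the largest positive root of $z^k-z^{k-1}-\cdots-1$ for some $k\geqslant1$.
\item[(iii)] (Albert--Ru\v skuc--Vatter \cite{ARV}.) If $\lim a_n^{1/n}$ is less than the real root $2.20\ldots$ of $z^3-2z^2-1$, then $\sum_na_nz^n$ is rational.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:lower}
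If $a_2=2$, then $a_n\geqslant2^{n-1}$ for all $n\geqslant1$.
\end{proposition}
\begin{proof}
Suppose not. We find an arithmetic progression on which the 2-adic valuation of $a_n$ is bounded, and then show that Lemma~\ref{lem:necessary}(ii) forbids this.

By Theorem~\ref{thm:perm}(ii), $\gamma=\lim a_n^{1/n}$ is an algebraic unit less than 2. By (iii), the series $A(z)=\sum_{n\geqslant0}a_{2n+1}z^n$ is rational. Fatou's lemma on integer power series lets us write $A=Q_1/Q_2$ with coprime $Q_1,Q_2\in\ZZ[z]$ and $Q_2(0)=1$. By Pringsheim's theorem, $Q_2(\gamma^{-2})=0$.

Embed $\QQ(\gamma)$ in a finite extension of the 2-adic field $\QQ_2$, and let $\xi$ be the image of $\gamma^{-2}$. Then $|\xi|_2=1$ because $\gamma$ is a unit. If $a_{2n+1}$ tended to zero 2-adically, then $A(\xi)$ would converge and $Q_1(\xi)=Q_2(\xi)A(\xi)=0$, contrary to coprimality. So some $2^s$ fails to divide infinitely many of the $a_{2n+1}$. This sequence satisfies a monic integer recurrence and hence is eventually periodic modulo $2^s$. Thus there are an odd $n_0$ and an integer $M>0$ such that
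\begin{equation}\label{eq:progression}
2^s\nmid a_{n_0+Mm}\qquad\text{for all }m\geqslant0.
\end{equation}

Define $B\in\QQ[[z]]$ by $E(z)=zB(E(z))$. Since $a_2=2$, we have $B=1+z/2+\cdots$. Put $Y=1-zB'/B$. For $0\leqslant r<n$, Lagrange inversion gives
\[
[z^n]E^{n-r}=\frac{n-r}{n}[z^r]B^n=[z^r]\,YB^n.
\]
The left side becomes an integer on multiplication by $a_n$. This is Lemma~\ref{lem:necessary}(ii) if $n-r\geqslant2$, and is clear if $n-r=1$.

Let $H=2^sYB^{n_0}$. For fixed $r$, the coefficient $[z^r]HB^{Mm}$ is a polynomial in $m$. By (\ref{eq:progression}) it lies in the ring $\ZZ_2$ of 2-adic integers for all large $m$, and by continuity it does so for all $m\geqslant0$. Hence
\[
HB^{Mm}\in R:=\ZZ_2[[z]]\qquad\text{for all }m\geqslant0.
\]
The ring $R$ is a unique factorization domain and $H\neq0$. So $B^M$ lies in the fraction field of $R$ and has nonnegative order at every prime, which means $B^M\in R$. Then $Y=1-z(B^M)'/(MB^M)$ lies in the fraction field, and so does $B^{n_0}=H/(2^sY)$. The $M$th power of $B^{n_0}$ lies in $R$, so $B^{n_0}\in R$. But $[z]B^{n_0}=n_0/2\notin\ZZ_2$, a contradiction.
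\end{proof}

\subsection{Completing the classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Existence is Proposition~\ref{prop:exist}. Conversely, let $\cX$ solve $\Delta_a$. By Lemma~\ref{lem:necessary}(i), $a_2$ is 1 or 2.

Suppose $a_2=2$. By Proposition~\ref{prop:lower}, $a_3\in\{4,5,6\}$.
\begin{itemize}
\item If $a_3=4$, then Proposition~\ref{prop:lower} and Theorem~\ref{thm:perm}(i) give $a_n=2^{n-1}$ for all $n\geqslant1$.
\item If $a_3=5$, then $a_4[z^4]E^2=a_4(\frac25+\frac14)=\frac{13}{20}a_4$ must be an integer. This is impossible, since $1\leqslant a_4\leqslant14$.
\item If $a_3=6$, then $a_n=n!$ by Proposition~\ref{prop:binomial}. As $\cX\subseteq\cC$ and both solve $\Delta_a$, they are equal.
\end{itemize}

Now suppose $a_2=1$. Then $\cP$ contains only increasing or only decreasing permutations, so $a_n=1$ for all $n$. One of the diagrams $123123$ and $123213$ is missing from $\cX$. If it is $123213$, then $\cX\subseteq\cC_{213}$, and so $\cX=\cC_{213}$.

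Assume instead that $123123\notin\cX$. The graft of $((C_1,1),(C_2,1))$ along $12$ contains $123123$, formed by the two roots and the new chord. Hence $N(\theta)\leqslant1$ for every 2-tuple. By Lemma~\ref{lem:saturate}, the graft of $((C,2))$ lies in $\cX$ whenever $C\in\cX$ and $t_1(C)\geqslant2$.

If $C$ is a top cycle, its first two segments are single letters and its first two chords cross. In the graft of $((C,2))$, these two chords and the new chord form $123123$. So $\cX$ contains no top cycle. Thus $\cX\subseteq\cC_{top}$, and again equality follows.
\end{proof}

The classes $\cE$ and $\cE'$ are different, since the top cycle $12314324$ lies only in the second. Lemma~\ref{lem:saturate} identifies a class once its forbidden subdiagrams bound the number of grafts of each tuple. For $a_n=2^{n-1}$ we have not proved such a bound for every class, and one question remains.

\begin{question}
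Which hereditary classes, besides $\cE$ and $\cE'$, solve the coalgebra with $a_n=2^{n-1}$?
\end{question}

\end{document}
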